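\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\sT}{\mathsf T}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sl}{\mathfrak S}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newenvironment{lead}{\begin{quote}\footnotesize}{\end{quote}}

\begin{document}
\title{Elementary divisors of Gram matrices\\ of three-row Specht modules}
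\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give closed formulas for the subquotients of the Jantzen filtration of the Specht module $S^\lambda$ at a prime $p$, for every three-row partition $\lambda$ with $\lambda_3<p$. They determine the $p$-parts of the elementary divisors of its Gram matrix. The case $\lambda_3=0$ is the two-row theorem of K\"unzer and Nebe. For $\lambda_3>0$, one simple module can occur in arbitrarily many subquotients, so that Schaper's formula no longer suffices. We also enlarge the range of their large prime theorem and prove their conjecture on symmetric partitions.
\end{abstract}

{\footnotesize\tableofcontents}
\setcounter{section}{-1}

\section{Introduction}

\subsection{Problem}

Let $\lambda$ be a partition of $n$ and let $p$ be a prime. The vectors of $S^\lambda$ whose scalar products with all of $S^\lambda$ are divisible by $p^i$ reduce to the $i$th term $S^\lambda_{\F_p}(i)$ of the Jantzen filtration. For a $p$-regular partition $\mu$ of $n$, put
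\[
J_{\lambda\mu}\;:=\;\sum_{i\geq0}\,[S^\lambda_{\F_p}(i)/S^\lambda_{\F_p}(i+1):D^\mu]\,q^i .
\]
The Gram matrix of $S^\lambda$ has as many elementary divisors of valuation $i$ as the coefficient of $q^i$ in $\sum_\mu J_{\lambda\mu}\dim D^\mu$ indicates. So we ask for the polynomials $J_{\lambda\mu}$.

The value $J_{\lambda\mu}(1)$ is a decomposition number, and {\sc Schaper}'s formula expresses the derivative $J'_{\lambda\mu}(1)$ through decomposition numbers. These two values determine $J_{\lambda\mu}$ if $J_{\lambda\mu}(1)\leq1$, but not in general.

\subsection{Known results}

\subsubsection{Decomposition numbers at most one}

{\sc K\"unzer} and {\sc Nebe} \cite{KN} used this observation in two situations.

\medskip\noindent
{\bf Theorem} \cite[\S2.2, \S3]{KN}. {\it There are explicit formulas for all $J_{\lambda\mu}$ if $\lambda$ has at most two rows, and also if $p>n-\lambda_1$.}
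\medskip

The two-row case was found independently by {\sc Murphy} (see the note added to \cite{KN}) and by {\sc Fayers} \cite{F}. Transposing $\lambda$ reverses the order of the subquotients and twists them by the sign \cite[\S4]{KN}, \cite{F}.

\subsubsection{Three rows}

The decomposition numbers of three-row partitions with $\lambda_3<p$ were studied by {\sc James} \cite{J3} and by {\sc James} and {\sc Williams} \cite{JW}. In \cite[\S2.5]{KN} they are applied to $(n-3,2,1)$, $(n-4,2^2)$ and $(n-4,3,1)$. For the last two shapes, the position of several constituents is left open there.

\subsubsection{Related work}

Hooks are treated in \cite{KN} and, for Hecke algebras, in \cite{KM}. The first nonzero subquotient is the subject of \cite{F,JoM}. {\sc Martin, Sen\'ecal} and {\sc Spencer} \cite{MSS} have recently taken up the two-row case for Temperley--Lieb algebras in mixed characteristic. We have found no earlier determination of the $J_{\lambda\mu}$ for general $\lambda$ with three rows, even when $\lambda_3=1$.

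\subsection{Results}

\subsubsection{Three-row partitions}

{\bf Theorem} (\ref{Main}, \ref{CorED}). {\it Let $\lambda$ and $\mu$ have at most three rows, and let $\lambda_3-\mu_3<p$. Then $J_{\lambda\mu}$ is given by an explicit formula in base $p$ digits. In particular, the $p$-parts of the elementary divisors of $S^\lambda$ and of $S^{\lambda'}$ are determined whenever $\lambda_3<p$.}
\medskip

The prime $2$ is included, so the elementary divisors of $S^{(\lambda_1,\lambda_2,1)}$ are obtained over $\Z$. The three-row decomposition numbers are an outcome of the proof and are not assumed. In \cite[\S2.1]{KN} it is suspected that a simple module can meet more than two subquotients. We show that there is no bound, at any prime (\ref{CorMany}).

The proof reduces to $\lambda_3=1$ and $\mu_3=0$. There, $J_{\lambda\mu}$ can be read off from {\it any} suitable factorization of a certain endomorphism of a tilting lattice for $\GL_2$ (\ref{PropFact}). We construct one for which the Gram matrix can be diagonalized.

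\subsubsection{Two further results}

{\bf Proposition} (\ref{PropLarge}). {\it The large prime theorem of \cite{KN} holds for all $p>\lambda_2+\lambda'_1-2$.}

\medskip\noindent
{\bf Theorem} (\ref{ThSym}). {\it If $\lambda=\lambda'\neq(1)$, then the quotient of the two middle elementary divisors of $S^\lambda$ divides the product of the diagonal hook lengths.}
\medskip

The latter was conjectured in \cite[\S6.1]{KN}.

\subsubsection{The scope of the method}

One would like to drop the condition $\lambda_3<p$. We do not achieve this. Already at $q=1$, such a result would give the characters of all tilting modules for $\SL_3$, for which only partial results and conjectures are available \cite{P,LW}. Nor do we settle the range $p>n-\lambda_1-\lambda_2$ for partitions with more than three rows.

\subsection{Conventions}

{\footnotesize
\begin{itemize}
\item[(i)] We write $R:=\Z_p$, and $v_p$ for the valuation. Maps are written on the left. The {\it polynomial} of a nondegenerate pairing of $R$-lattices is $\sum q^{v_p(d)}$, summed over its elementary divisors $d$.
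\item[(ii)] The symbol $\{A\}$ is $1$ or $0$ according as $A$ is true or false. We put $D^\mu:=0$ if $\mu$ is $p$-singular. A summand $[D^\mu]_i$ is a constituent of the $i$th Jantzen subquotient.
\item[(iii)] The base $p$ digits of $x\geq0$ are $x_0,x_1,\dots$. A {\it position} of $x$ is an index $i$ with $x_i\neq0$. Two nonnegative integers are {\it disjoint} if they have no common position. We put
\[
\br{a,b}:=q^{v_p\binom ab}\ \text{ if $a>b\geq0$ are disjoint},\qquad \br{a,b}:=0\ \text{ otherwise.}
\]
\item[(iv)] The {\it beads} of a dominant weight $\lambda$ of $\GL_N$ are the integers $\beta_i=\lambda_i+N-i$, and we write $\lambda=(\beta_1|\cdots|\beta_N)$. For the subgroup $\GL_2$ of $\GL_3$ we keep the first two beads of $\GL_3$. Two weights are {\it linked} if their beads have the same sum and the same multiset of residues modulo $p$.
\end{itemize}}

\section{General considerations}

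\begin{lead}
The polynomials $J_{\lambda\mu}$ also describe {\sc Andersen}'s filtration \cite{A} for tilting modules. In this setting we can remove columns and translate.
\end{lead}

\subsection{Tilting lattices}

Let $V$ be the natural $\GL_N$-lattice over $R$, with basis $v_1,\dots,v_N$. Let $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ be the Weyl, dual Weyl and indecomposable tilting lattices. Let $Y^\lambda:=\Hom(\Delta(\lambda),Y)$ be the lattice of primitive vectors of weight $\lambda$ in $Y$. We use the following standard facts; see \cite{D} and \cite[II.4, II.B, II.E]{Jan}.

If $X$ has a Weyl filtration and $Y$ has a good filtration, then $\Ext^1(X,Y)=0$, and $\Hom(X,Y)$ commutes with reduction modulo $p$. Such a $Y$ has a functorial filtration with subquotients $\nabla(\lambda)\otimes Y^\lambda$. Hence a map between lattices with good filtrations that is onto on primitive vectors of each weight is onto, and its kernel has a good filtration. Tensor products of tilting lattices are tilting, and so are restrictions to Levi subgroups. Every tilting lattice carries a unimodular contravariant form $(-,-)$. Adjoint maps are denoted by $^*$.

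For $T$ tilting, let $J_\lambda(T)$ be the polynomial of the composition pairing
\[
T^\lambda\times\Hom(T,\nabla(\lambda))\longrightarrow R ,
\]
or, equivalently, of the form restricted to $T^\lambda$. An elementary divisor that is a unit splits off a copy of $T(\lambda)$. So the constant term $J_\lambda(T)(0)$ is the multiplicity of $T(\lambda)$ as a summand of $T$.

\begin{Lemma}\label{LemSpecht}
If $\lambda$ and $\mu$ are partitions of $n$ with at most $N$ rows and $\mu$ is $p$-regular, then $J_{\lambda\mu}=J_\lambda(T(\mu))$.
\end{Lemma}

\begin{proof}
The lattice $(V^{\otimes n})^\lambda$ is $S^\lambda_R$, with its usual form \cite[17.18]{J}. If $e\in R\Sl_n$ is a primitive idempotent belonging to $D^\mu$, then $V^{\otimes n}e\cong T(\mu)$ \cite{D,E}. By functoriality, the pairing for $T(\mu)$ is given by $S_R^\lambda e\to S_R^{\lambda,*}e$. The elementary divisors of this map are the Jantzen multiplicities of $D^\mu$ \cite[\S1.4]{KN}.
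\end{proof}

From now on, $J_{\lambda\mu}:=J_\lambda(T(\mu))$ for all dominant weights. It vanishes unless $\lambda$ and $\mu$ are linked and $\lambda\trianglelefteq\mu$. It does not change if the same integer is added to all beads. We put $J_{\lambda\mu}:=0$ if two beads of $\lambda$ coincide.

\subsection{Translation}

\begin{Lemma}\label{LemV}
Let $T$ be tilting and $\lambda=(\beta_1|\cdots|\beta_N)$. Let $\lambda^{(k)}$ arise by lowering $\beta_k$ by $1$. Then $(T\otimes V)^\lambda$ has a filtration whose subquotients, from the bottom, are $T^{\lambda^{(1)}},\dots,T^{\lambda^{(N)}}$, nondominant weights being omitted. The form induced on the $k$th subquotient by orthogonal projection is that of $T^{\lambda^{(k)}}$, multiplied by
\[
\gamma_k=\prod_{j<k}\frac{\beta_j-\beta_k+1}{\beta_j-\beta_k}.
\]
\end{Lemma}

\begin{proof}
Apply $\Hom(-,T)$ to the Weyl filtration of $\Delta(\lambda)\otimes V^*$. The $k$th step consists of the primitive vectors $\sum_{j\leq k}t_j\otimes v_j$, and is mapped onto $T^{\lambda^{(k)}}$ by taking $t_k$. The scalar can be computed in $\Q_p\otimes\Delta(\lambda^{(k)})\otimes V$, so it does not depend on $T$. For $T=V^{\otimes(n-1)}$, it is the factor in the branching theorem of {\sc James} and {\sc Murphy} \cite[p.\ 225]{JM}: the product of $h/(h-1)$ over the hook lengths $h$ of the nodes above the removed node. This is $\gamma_k$.
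\end{proof}

\begin{Lemma}\label{LemTrans}
Let $\lambda$ and $\mu$ be linked, and let $\rho$ be a residue that occurs exactly once among the beads of $\mu$. Lower the bead of residue $\rho$ by $1$ in both weights, obtaining $\tilde\lambda$ and $\tilde\mu$. Suppose that the lowered bead of $\tilde\mu$ exceeds all its other beads of residue $\rho-1$. Then
\[
J_{\lambda\mu}=q^gJ_{\tilde\lambda\tilde\mu},\qquad g=\sum v_p(\beta-\tilde\beta),
\]
where $\tilde\beta$ is the lowered bead of $\tilde\lambda$, and $\beta$ runs over the beads of $\tilde\lambda$ greater than $\tilde\beta$.
\end{Lemma}

\begin{proof}
Among the $\lambda^{(k)}$, only $\tilde\lambda$ is linked to $\tilde\mu$, and the denominators of the corresponding $\gamma_k$ are units. So $J_\lambda(T(\tilde\mu)\otimes V)=q^gJ_{\tilde\lambda\tilde\mu}$ by (\ref{LemV}). This has a constant term only if $\tilde\lambda=\tilde\mu$ and $g=0$, that is, if $\lambda=\mu$. Hence $T(\mu)$ is the only summand of $T(\tilde\mu)\otimes V$ whose highest weight is linked to $\mu$.
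\end{proof}

In particular, a single bead can be moved to an adjacent unoccupied residue, in either direction, without changing $J_{\lambda\mu}$.

\section{Two-row partitions}

\begin{lead}
We put the two-row theorem into closed form, and then study maps between tilting lattices for $\GL_2$. The maps in (\ref{LemArrow}) lift the arrows known from \cite{KS,TW}. The operators used to prove (\ref{LemOmega}) are those of \cite{DEH}.
\end{lead}

\subsection{Digits}

Let $a>b\geq0$ be disjoint, and let $x=a+b$. Each position of $x$ is {\it owned} by one of $a$ and $b$, the highest one by $a$. For any other position $i$, let $i^+$ be the next higher position, and let $t_i:=i^+-i$. Counting the borrows in $a-b$, Kummer's theorem gives
\[
v_p\binom ab=\sum_{i\text{ owned by }b}t_i .\tag{$*$}
\]
We call $i$ a {\it change} if $i$ and $i^+$ have different owners. Let $I_-$ be the set of changes owned by $b$, and $I_+$ the set of changes owned by $a$. The two kinds alternate, and the highest change lies in $I_-$.

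A pair $u>w$ is called {\it $s$-special} if $u-p^s$ and $w-p^s$ are disjoint nonnegative multiples of $p^{s+1}$.

\begin{Lemma}\label{LemDigits}
\begin{itemize}
\item[(i)] Let $\br{a,b}=q^\theta$, and let $i$ be a position of $x=a+b$. Then $\br{a-x_ip^i,b-x_ip^i}$ equals $q^{\theta\pm t_i}$ if $i\in I_\pm$, and vanishes if $i$ is not a change.
\item[(ii)] Let $u>w\geq0$ be disjoint, with $u+w\geq2$. Exactly one of $\br{u-1,w}$ and $\br{u,w-1}$ is nonzero, namely the one in which the owner of the lowest position is decreased.
\item[(iii)] For $u>w$, both $\br{u-1,w}$ and $\br{u,w-1}$ are nonzero if and only if $(u,w)$ is $s$-special for some $s\geq0$. If so, and if $\br{u-p^s,w-p^s}=q^\theta$, then they are equal to $q^{\theta+v_p(u-w)-s}$ and $q^{\theta+s}$, respectively.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The owner of $i$ loses this position. The other number becomes negative, or else borrows from its next position $j>i$ and acquires the positions $i,\dots,j-1$. The results are disjoint exactly if $j=i^+$. Then the interval from $i$ to $i^+-1$ has changed its owner, and ($*$) gives the exponent.

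(ii) Subtracting $1$ from a number of valuation $s$ creates the digit $p-1$ at all indices below $s$. This is harmless for the owner of the lowest position. For the other number it creates a common position or a negative result.

(iii) If both symbols are nonzero, the same remark forces $v_p(u)=v_p(w)=:s$. Then $u_s=w_s=1$, and the higher digits are disjoint. The converse and the exponents follow from ($*$).
\end{proof}

\begin{Lemma}\label{LemTwo}
If $a+b=x+y$, then $J_{(a|b),(x|y)}=\br{a-y,b-y}$.
\end{Lemma}

\begin{proof}
We may assume $y=0$. By \cite[24.15]{J} and \cite[\S2.2]{KN}, the left side vanishes unless $a$ and $b$ are disjoint. In that case it is $q^\theta$, with
\[
\theta=\sum_{b'}\big(v_p(a-b')-v_p(b-b')\big),
\]
summed over all $0\leq b'<b$ disjoint from $x-b'$. Let $Z$ be the set of positions of $x$, and let $D\subseteq Z$ be the set where $b$ and $b'$ differ. The summand is $\min(Z\setminus D)-\min D$, and $b'<b$ means that $i:=\max D$ is owned by $b$. Fix $i$, and pair each $D$ with the set obtained by complementing it below $i$. Everything cancels except $i^+-i$. Now use ($*$).
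\end{proof}

\subsection{Maps between tilting lattices}

Fix $x\geq1$ and let $T:=T(x|0)$. Its Weyl factors form the set $\Lambda$ of all $(a|b)$ with $a+b=x$ and $a,b$ disjoint, each occurring once. For each position $i$ of $x$ other than the highest, let
\[
T_i:=T(x-x_ip^i\,|\,x_ip^i).
\]
By (\ref{LemDigits}\,i), a weight $\lambda\in\Lambda$ occurs in $T_i$ exactly if $i$ is a change of $\lambda$.

\begin{Lemma}\label{LemArrow}
There are maps $\psi_i:T_i\to T$ such that for all $\lambda\in\Lambda$, the map $\psi_i:T_i^\lambda\to T^\lambda$ is bijective if $i\in I_-$, and $\psi_i^*:T^\lambda\to T_i^\lambda$ is bijective if $i\in I_+$.
\end{Lemma}

\begin{proof}
Maps lift from characteristic $p$, so we may work with $\SL_2$ over $\F_p$. Let $\sT(d)$ be the reduction of $T(d|0)$. A primitive vector of weight $d-1$ is said to have {\it label} $d$. {\sc Donkin}'s formula \cite[2.1]{D} reads
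\[
\sT(pA+r)\cong\sT(p+r)\otimes\sT(A)^\Fr\qquad(A\geq1,\ 0\leq r<p).\tag{$**$}
\]
Let $z_\pm\in\sT(p+r)$ be primitive of label $p\pm r$. If $z$ is primitive of label $B$, then $z_\pm\otimes z^\Fr$ is primitive of label $pB\pm r$. This accounts for all primitive vectors in ($**$).

Write $x=pA+r$. For $\lambda=(a|b)$, we have $a-b=pB\pm r$ with $B=\lfloor a/p\rfloor-\lfloor b/p\rfloor$. If $i\geq1$, take $1\otimes\psi^\Fr$, where $\psi$ is the map given by induction for $A$ and its position $i-1$.

Let $i=0$, so that $r\neq0$ and $T_0$ reduces to $\sT(pA-r)$. If $A=1$, take the inclusion of $\sT(p-r)$ in $\sT(p+r)$. If $A\geq2$, put $Y:=\sT(A-1)$. Then $\sT(pA-r)=\sT(2p-r)\otimes Y^\Fr$, and $\sT(pA+r)$ is a summand of
\[
Z:=\sT(2p+r)\otimes Y^\Fr=\sT(p+r)\otimes(V\otimes Y)^\Fr .
\]
By (\ref{LemDigits}\,ii), exactly one of the labels $B\pm1$ occurs in $Y$. So this summand contains all primitive vectors of $Z$ of label $a-b$. Choose $\alpha:\sT(2p-r)\to\sT(2p+r)$ that does not kill the highest weight vector $z_0$. Let $\psi_0$ be $\alpha\otimes1$, followed by the projection onto the summand.

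If $0\in I_-$, then $Y$ has a primitive vector $z$ of label $B-1$. The primitive vector $z_0\otimes z^\Fr$ has label $pB-r=a-b$ and is not killed by $\alpha\otimes1$.

If $0\in I_+$, then the label $B-1$ does not occur in $Y$. So the primitive vector of $Z$ of label $pB+r=a-b$ is $z_+\otimes(v_1\otimes z_1+v_2\otimes z_2)^\Fr$, with $z_2\neq0$. Since $\alpha^*$ kills $z_+\otimes v_1^\Fr$ by weight, it suffices to show that it does not kill $z_+\otimes v_2^\Fr$. If it did, it would factor through $(\sT(p+r)/\br{z_+})\otimes V^\Fr$, where $\br{z_+}$ is the submodule generated by $z_+$. That module is simple of label $2p-r$ and dimension $2p-2r$. But a submodule of $\sT(2p-r)$ containing $z_0$ has dimension at least $2p-r$.
\end{proof}

We regard $\E:=\End T$ as a ring of $R$-valued functions on $\Lambda$. Put $\ell_i:=\psi_i\psi_i^*\in\E$. By (\ref{LemArrow}) and (\ref{LemDigits}\,i), the value $\ell_i(\lambda)$ has valuation $t_i$ if $i$ is a change of $\lambda$, and is zero otherwise.

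\begin{Lemma}\label{LemOmega}
For $(a|b)\in\Lambda$, let $\omega(a|b)$ be that one of $a$ and $b$ which does not own the lowest position of $x$. Then $\omega=\sum_i\phi_i\ell_i$ with $\phi_i\in p^i\E$.
\end{Lemma}

\begin{proof}
{\it The products $\ell_A=\prod_{i\in A}\ell_i$ form a basis of $\E$.} Here $A$ runs over the sets of positions other than the highest. Identify each $\lambda\in\Lambda$ with its set of changes. Then the matrix $(\ell_A(\lambda))$ is triangular. Its determinant has valuation $\sum_A\sum_{i\in A}t_i$, which by ($*$) equals $\sum_\lambda\theta(\lambda)$, where $J_\lambda(T)=q^{\theta(\lambda)}$. On the other hand, an element of $\E$ that vanishes at all weights above $\lambda$ induces a map $T\to\nabla(\lambda)$. So its value at $\lambda$ is divisible by $p^{\theta(\lambda)}$. Hence $\E$ has colength at least $\sum_\lambda\theta(\lambda)$ in $R^\Lambda$, and the claim follows.

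{\it Some elements of $\E$.} Let $x^\circ$ be the leading term of the base $p$ expansion of $x$. Over the first Frobenius kernel, $\sT(p+r)$ is the projective cover of the simple module of label $p-r$. So by ($**$) and induction, $T/pT$ has a simple head, of label $2x^\circ-x$. This is the smallest label in $\Lambda$, so the corresponding weight space $W$ of $T$ has rank $\#\Lambda$. Let $z\in W$ generate $T$. The map $\E\to W$, $f\mapsto fz$, is injective modulo $p$ and hence bijective. Therefore every function on $\Lambda$ that preserves $W$ belongs to $\E$.

Let $X_{12}$ and $X_{21}$ be the root vectors. The product $X_{21}^{(k)}X_{12}^{(k)}$ of divided powers preserves $W$, and acts on the component $(a|b)$ by $(-1)^k\binom{a-x^\circ}k\binom{b-x^\circ}k$. Thus
\[
\binom{\omega-x^\circ}{k}\binom{x-x^\circ-\omega}{k}\in\E\qquad\text{for all }k\geq0 .
\]

{\it Divisibility.} Fix a position $i$ other than the highest. Let $\Lambda_i$ be the set of weights without a change below $i$, and let $\E_i$ be the restriction of $\E$ to $\Lambda_i$. On $\Lambda_i$, the function $\xi:=\omega/p^i$ takes values in $pR$. For an integer $c$, the polynomial $\binom{p^i\xi+c}{p^i}$ lies in $R[\xi]$ and is congruent to $\xi+\lfloor c/p^i\rfloor$ modulo $p$. To see this, match each factor of the numerator with the factor of the denominator that is congruent to it modulo $p^i$.

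Taking $k=p^i$, we find that $\E_i$ contains $g(\xi)$ for a polynomial $g$ over $R$ congruent to $\xi(x_i-\xi)$. The linear coefficient of $g$ is a unit. So $\xi$ is a convergent power series over $R$ in $g(\xi)-g(0)$, and $\xi\in\E_i$.

For the lowest $i$, this shows $\omega\in\E$, say $\omega=\sum c_A\ell_A$. Here $c_\emptyset=\omega(x|0)=0$. The $\ell_A$ with $A$ containing no position below $i$ restrict to a basis of $\E_i$, and the others restrict to zero. Hence $p^{\min A}$ divides $c_A$. Collect the terms according to $\min A$.
\end{proof}

\section{Three-row partitions}

\subsection{The formula}

\begin{Notation}\label{Not}
Given integers $a>b>0$ and $y$, put $u:=a+1-y$ and $w:=b+1-y$. If $(u,w)$ is $s$-special, let $r:=\min(s,v_p(b))$ and
\[
\Gamma:=\br{u-p^s,w-p^s}\,\big(\{s>0\}\,q^r+q^{v_p(ab)-r}\big).
\]
If $(u,w)$ is not special, let
\[
\Gamma:=\br{u-1,w}\,q^{v_p(b)}+\br{u,w-1}\,q^{v_p(a(a-b+1)/(a-b))} .
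\]
If $a$ and $b$ are disjoint, let $t_\pm:=\min\{t_i: i\in I_\pm\}$ and $m:=\max(v_p(a),v_p(b))$. Put
\[
(e,f):=\begin{cases}(t_-+t_+,\;t_+)&\text{if }v_p(a)<v_p(b),\\
(\min(m,t_-+t_+),\;\min(m,t_+))&\text{if }v_p(a)>v_p(b),\end{cases}
\]
\[
\Gamma':=\br{a,b}\,\big(q^{e-2t_-}+q^{t_++f-e}+q^{t_++m-f}-2q^{-t_-}-2q^{t_+}\big).
\]
If $I_+$ is empty, we read $t_+=\infty$ and $q^\infty=0$.
\end{Notation}

Since a common integer can be subtracted from all beads, we may assume $\mu_3=0$.

\begin{Theorem}\label{Main}
Let $\lambda=(a|b|c)$ and $\mu=(x|y|0)$ be linked, with $0\leq c<p$.
\begin{itemize}
\item[(i)] If $c=0$, then $J_{\lambda\mu}=\br{a-y,b-y}$.
\item[(ii)] If $c=1$ and $y\geq2$, then $J_{\lambda\mu}=\Gamma$.
\item[(iii)] If $c=1$ and $y=1$, then, summing over the positions $i$ of $x=a+b$,
\[
J_{\lambda\mu}=\sum_i\big(2-\{i=0\}\big)\br{a-x_ip^i,\,b-x_ip^i}\;+\;
\begin{cases}\Gamma'&\text{if $a,b$ are disjoint,}\\ \Gamma&\text{otherwise.}\end{cases}
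\]
\item[(iv)] Let $c\geq2$. For a bead $\beta$ with least nonnegative residue $\bar\beta$, put
\[
\pi\beta:=\beta-\bar\beta+\{\bar\beta\geq\min(c,y)\}\ \text{ if }0<\bar\beta\leq c,\qquad\pi\beta:=\beta\ \text{ otherwise.}
\]
Then $J_{\lambda\mu}=q^gJ_{\pi\lambda,\pi\mu}$, and the right side is given by {\rm(ii)} or {\rm(iii)}, or vanishes because two beads of $\pi\lambda$ coincide. Here $g=v_p(\pi\beta-\pi\beta')$ if $\lambda$ has beads $\beta>\beta'$ with $\bar\beta<\bar\beta'$ and $\pi\beta\equiv\pi\beta'\pmod p$, and $g=0$ if there is no such pair.
\end{itemize}
\end{Theorem}

The proof occupies sections \ref{SecRed} to \ref{SecTriv}.

\subsection{Reduction to $c=1$}\label{SecRed}

Let $L:=\GL_2\subset\GL_3$. Decompose $T(\mu)=\bigoplus_{c\geq0}T_{(c)}$ according to the third coordinate of the weights. Each $T_{(c)}$ is a tilting $L$-lattice, and $T_{(0)}=T(x|y)$ \cite[1.5]{D}. The $L$-primitive vectors of $T_{(0)}$ are primitive for $\GL_3$. So (i) is (\ref{LemTwo}).

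For (iv), let $0,c,\rho$ be the three residues, with $0\leq\rho<p$. We apply (\ref{LemTrans}) repeatedly.

If $\rho=0$ or $\rho>c$, lower the residue $c$ to $1$. If $\rho=c$, raise the residue $0$ to $c-1$, then subtract $c-1$ from all beads. In these cases no two residues merge, and $J_{\lambda\mu}$ is unchanged.

Let $0<\rho<c$. If $y\neq\rho$, then $y\geq c$. Lower $\rho$ to $0$, then $c$ to $1$. The bead of $\mu$ that arrives at residue $0$ is positive, as (\ref{LemTrans}) requires. If $y=\rho$, lower $\rho$ to $1$, then $c$ to $1$. The bead of $\mu$ moved last is $x$, and $x>c$ because $x+y=a+b+c$. So it stays above the bead $1$. In either case, the step at which two residues merge contributes $q^g$. This proves (iv).

\subsection{Factorizations}

Now let $V$ be the natural $L$-lattice, and put $M:=T_{(0)}\otimes V^*$. The matrix units $X_{ij}$ of $\mathfrak{gl}_3$ define mutually adjoint $L$-linear maps
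\[
\begin{array}{ll}
F_0:M\to T_{(1)},& t\otimes v_j^*\mapsto X_{3j}t,\\
E_0:T_{(1)}\to M,& t\mapsto\sum_iX_{i3}t\otimes v_i^* .
\end{array}
\]
Their composite $\omega:=E_0F_0$ sends $t\otimes v_j^*$ to $\sum_iX_{ij}t\otimes v_i^*$. Evaluating on the two highest weight spaces shows that $\omega$ acts on the component $(a|b)$ of $\Delta(a|b+1)\otimes V^*$ by $b$, and on the component $(a|b)$ of $\Delta(a+1|b)\otimes V^*$ by $a$.

A {\it factorization} of $\omega$ is a tilting $L$-lattice $C$ with maps $F:M\to C$ and $E:C\to M$ such that
\begin{itemize}
\item $EF=\omega$;
\item $\ker F=\ker\omega$, and $\coker F$ has a Weyl filtration;
\item $\im E=M\cap\Q_p\omega M$, and $\ker E$ has a good filtration.
\end{itemize}
For an $L$-weight $\kappa$, let $Q_\kappa$ be the polynomial of the composition pairing between $(\ker E)^\kappa$ and $\Hom(\coker F,\nabla(\kappa))$. Equivalently, this is the pairing between $(\ker E)^\kappa$ and $(\ker F^*)^\kappa$ given by the form on $C$.

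\begin{Proposition}\label{PropFact}
For any factorization of $\omega$, and for $a>b>1$, we have
\[
J_{(a|b|1),\mu}=Q_{(a|b)}-\sum_\kappa Q_\kappa(0)\,J_{(a|b),\kappa}.
\]
\end{Proposition}

\begin{proof}
First, $(T_{(1)},F_0,E_0)$ is a factorization. The submodule $T'$ of $T(\mu)$ generated by $T_{(0)}$ is a step of a Weyl filtration, and $\im F_0=T'_{(1)}$. So $\coker F_0=(T(\mu)/T')_{(1)}$ has a Weyl filtration. All primitive vectors of $T'$ lie in $T_{(0)}$, so $E_0$ is injective on $\im F_0$. The conditions on $E_0$ follow by adjunction.

The $L$-primitive vectors of $\ker E_0$ are the $\GL_3$-primitive vectors of $T_{(1)}$. So the polynomials of this factorization are the $J_{(a|b|1),\mu}$, and zero at nondominant weights. None has a constant term.

Let $(C,F,E)$ be another factorization. Since $\Ext^1(\coker F_0,C)=0$, there is a map $\chi:T_{(1)}\to C$ with $\chi F_0=F$. Then $E_0-E\chi$ is a map from $\coker F_0$ to $\im E$. It lifts to $C$, because $\Ext^1(\coker F_0,\ker E)=0$. Adding this lift to $\chi$, we achieve $E\chi=E_0$ as well. In the same way we obtain $\chi':C\to T_{(1)}$.

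Apply Fitting's lemma to $\chi'\chi$ and $\chi\chi'$. It gives $T_{(1)}=C_1\oplus C_2$ and $C=C_1'\oplus C_2'$, where $\chi:C_1\cong C_1'$ and the composites are topologically nilpotent on $C_2$ and $C_2'$. Since $\chi'\chi F_0=F_0$ and $E_0\chi'\chi=E_0$, the map $F_0$ lands in $C_1$ and $E_0$ kills $C_2$. The same holds for $C$. A nonzero $C_2$ would produce a constant term, so $C_2=0$. Thus $Q_{(a|b)}=J_{(a|b|1),\mu}+J_{(a|b)}(C_2')$, and $T(\kappa)$ occurs $Q_\kappa(0)$ times in $C_2'$.
\end{proof}

In this formula, only weights $\kappa$ linked to $(a|b)$ matter. So from now on, we consider only $L$-weights $(a|b)$ such that $a,b,1$ have the same residues as $x,y,0$.

\subsection{The case $y\geq2$}

\begin{Lemma}\label{LemTwist}
Let $y\geq1$ and $b>0$. The form $(\omega-,-)$ on $M^{(a|b)}$ has the polynomial
\[
\Gamma+\{(u,w)\text{ is $0$-special}\}\,\br{u-1,w-1},
\]
and $\Gamma$ has no constant term.
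\end{Lemma}

\begin{proof}
By (\ref{LemV}) and (\ref{LemTwo}), the lattice $H:=M^{(a|b)}$ is an extension. The sublattice $T_{(0)}^{(a|b+1)}$ has polynomial $\br{u-1,w}$ and eigenvalue $b$. The quotient $T_{(0)}^{(a+1|b)}$ has polynomial $\br{u,w-1}\,q^{v_p((a-b+1)/(a-b))}$ and eigenvalue $a$. By the condition on residues, each eigenvalue that occurs is divisible by $p$. This settles the case of rank at most $1$.

Let $H$ have rank $2$. By (\ref{LemDigits}\,iii), the pair $(u,w)$ is $s$-special. Write $\br{u-p^s,w-p^s}=q^\theta$ and $d:=v_p(a-b)$, so that $d>s$. The discriminant of $H$ has valuation $(\theta+d-s)+(\theta+s-d)=2\theta$.

Apply this to the weight $\kappa$ that belongs to the $s$-special pair $(u+w-p^s,p^s)$. There $\theta=0$, so $M^\kappa$ is unimodular, and $T(\kappa)^{\oplus2}$ is a summand of $M$. Since $J_{(a|b),\kappa}=q^\theta$, this summand accounts for all of $H$. So the form on $H$ is $p^\theta$ times a unimodular form.

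A generator of the sublattice has norm of valuation $\theta+d-s$. Hence the orthogonal projection onto it is $p^{s-d}$ times an endomorphism of $H$ whose reduction has rank $1$. It follows that $\omega=a+p^s\Pi$ on $H$, with $\Pi$ not scalar modulo $p$. So the first elementary divisor of $\omega$ has valuation $\min(s,v_p(a))=r$, and $\det\omega=ab$. The polynomial is $q^\theta(q^r+q^{v_p(ab)-r})$. As $p$ divides $a$ and $b$, we have $r=0$ only if $s=0$, and $v_p(ab)-r>0$.
\end{proof}

If $y\geq2$, then $\omega$ is injective. Take $C=M\oplus M$, with $F(z)=(z,0)$ and $E(z,z')=\omega z+z'$. We call this the {\it doubled} factorization. Its polynomials are those of (\ref{LemTwist}).

A constant term arises only from a $0$-special pair with $w=1$. This pair belongs to $\kappa=(x-1|y)$, and then $Q_\kappa(0)=1$. In that case $p$ divides $u+w-2$, so $J_{(a|b),\kappa}=\br{u-1,w-1}$ is nonzero exactly for the $0$-special pairs. Conversely, if a $0$-special pair occurs, then $\kappa$ is linked to its weight. Now (\ref{PropFact}) gives (\ref{Main}\,ii).

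\subsection{The case $y=1$}\label{SecTriv}

Here $(u,w)=(a,b)$ and $x=a+b$. The highest weight of $M$ is $(x|0)$, so $M=T\oplus M'$ with $T=T(x|0)$. By (\ref{LemDigits}\,ii), each weight in $\Lambda$ occurs only once in $M$. Hence $\omega$ preserves both summands, and acts on $T$ by the function in (\ref{LemOmega}). We factorize on each summand separately.

On $M'$, the map $\omega$ is injective, and we use the doubled factorization. Since $p$ divides $a$ or $b$, no $0$-special pairs occur. So $M'$ contributes $\Gamma$ if $a,b$ are not disjoint, and nothing otherwise. It contributes no constant terms.

On $T$, put $P:=\bigoplus_iT_i$ and $\psi:=\sum_i\psi_i:P\to T$. Take $C=P\oplus P$, with
\[
F(z)=(\psi^*z,0),\qquad E(z,z')=\sum_i\phi_i\psi_iz_i+\psi z' .
\]
Then $EF=\omega$ by (\ref{LemOmega}). Every weight in $\Lambda$ other than $(x|0)$ has $I_-\neq\emptyset$. So by (\ref{LemArrow}), both $E$ and $F^*$ map onto the kernel of $T\to\nabla(x|0)$, and their kernels have good filtrations. Thus we have a factorization.

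Let $\kappa=(a|b)$, with $b>0$. If $a,b$ are not disjoint, then $T^\kappa=0$. The contribution of $C$ is then
\[
J_\kappa(C)=2\sum_i\br{a-x_ip^i,b-x_ip^i},
\]
which has no constant term. (The highest position may be included in the sum, as it contributes zero.)

\begin{Lemma}\label{LemCore}
If $a>b>0$ are disjoint, then $Q_\kappa=J_\kappa(C)+\Gamma'$.
\end{Lemma}

\begin{proof}
Let $\br{a,b}=q^\theta$. Let $h$ generate $T^\kappa$, and for each change $i$ let $h_i$ generate $T_i^\kappa$. Write $\nu=(h,h)$, $\nu_i=(h_i,h_i)$ and $\psi_ih_i=\sigma_ih$. Then $\psi_i^*h=(\sigma_i\nu/\nu_i)h_i$. By (\ref{LemDigits}\,i) and (\ref{LemArrow}),
\[
v_p(\nu)=\theta,\qquad v_p(\nu_i)=\theta\pm t_i\ \ (i\in I_\pm),\qquad
v_p(\sigma_i)=\{i\in I_+\}\,t_i .
\]
Let $H:=P^\kappa=\bigoplus Rh_i$, and let $K\subseteq H$ be the kernel of $\psi$. Let $\phi$ multiply $h_i$ by $\phi_i(\kappa)$. Then $(\ker E)^\kappa$ consists of the pairs $(z,k-\phi z)$, and $(\ker F^*)^\kappa$ of the pairs $(k',z')$, with $z,z'\in H$ and $k,k'\in K$. Our pairing becomes the following form on $H\oplus K$:
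\[
\big((z,k),(z',k')\big)\;\longmapsto\;(z,k')+(k,z')-(\phi z,z').
\]

Assume first that $I_+\neq\emptyset$. Choose $i_\pm\in I_\pm$ with $t_{i_\pm}=t_\pm$, and put $\sigma:=\sigma_{i_+}$. A basis of $H$ consists of the $h_i$ with $i\neq i_\pm$, together with
\[
g_-:=p^{-t_-}\sum_{i\in I_-}\psi_i^*h,\qquad g_+:=\sum_{i\in I_+}\psi_i^*h .
\]
A basis of $K$ consists of
\[
k_i:=h_i-\frac{\sigma_i}{\sigma_{i_\pm}}h_{i_\pm}\quad(i\in I_\pm\setminus\{i_\pm\}),\qquad
k_*:=h_{i_+}-\frac{\sigma}{\sigma_{i_-}}h_{i_-}.
\]
For $i\neq i_\pm$, the only basis vector that pairs nontrivially with $k_i$ is $h_i$, with value $\nu_i$. All pairings with $h_i$ are divisible by $\nu_i$. So row and column operations split off two elementary divisors $\nu_i$, leaving the other entries unchanged. Put $\omega_\pm:=\sum_{i\in I_\pm}(\phi_i\ell_i)(\kappa)$, so that $\omega_-+\omega_+=\omega(\kappa)$ has valuation $m$. The matrix that remains, on $g_-,g_+,k_*$, is
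\[
\nu\begin{pmatrix}-\omega_-p^{-2t_-}&0&-\sigma p^{-t_-}\\0&-\omega_+&\sigma\\-\sigma p^{-t_-}&\sigma&0\end{pmatrix}.
\]

By (\ref{LemOmega}), the $i$th term of $\omega_\pm$ has valuation at least $i+t_i=i^+$. In particular, $v_p(\omega_+)\geq t_+$. Let $j$ be the lowest change, so that $m=j^+$. If $v_p(a)>v_p(b)$, then $j\in I_-$, so $v_p(\omega_+)>m$ and $v_p(\omega_-)=m$. If $v_p(a)<v_p(b)$, then $j\in I_+$, and each $i\in I_-$ has $i^+\geq j^++t_i\geq t_++t_-$. In both cases,
\[
e=\min(v_p(\omega_-),\,t_-+t_+),\qquad f=\min(v_p(\omega_-),\,t_+).
\]
Omitting the factor $\nu$, the least valuation of an entry of the matrix is $e-2t_-$. The least valuation of a $2\times2$ minor is $t_+-2t_-+f$. The determinant is $\omega(\kappa)\sigma^2p^{-2t_-}$. So the three remaining elementary divisors have the valuations
\[
\theta+e-2t_-\;\leq\;\theta+t_++f-e\;\leq\;\theta+t_++m-f .
\]
They take the place of the terms $2q^{\theta-t_-}+2q^{\theta+t_+}$ of $J_\kappa(C)$.

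If $I_+=\emptyset$, then there is a single change, $K=0$, and only the upper left entry of the matrix is present. Its valuation is $\theta+m-2t_-$, in accordance with (\ref{Not}).
\end{proof}

It remains to find the constant terms in (\ref{LemCore}). The $\nu_i$ with $i\neq i_\pm$ are not units, by ($*$). Moreover, $\theta\geq t_-$ and $e\geq t_-$. So a constant term requires $\theta=e=t_-$. The equality $e=t_-$ forces the lowest change to be $0$ and to lie in $I_-$. Then $\theta=t_-$ forces $b=x_0$. Conversely, $\kappa=(x-x_0|x_0)$ has $Q_\kappa=1$ if $0$ is a position of $x$ other than the highest. Thus (\ref{PropFact}) subtracts one copy of $\br{a-x_0,b-x_0}$. This proves (\ref{Main}\,iii), and completes the proof of the theorem. \qed

\subsection{Elementary divisors and examples}

\begin{Corollary}\label{CorED}
Let $\lambda$ have at most three rows, with $\lambda_3<p$. Let $\theta_{\mu,i}$ be the coefficient of $q^i$ in the polynomial $J_{\lambda\mu}$ given by {\rm(\ref{Main})}. Then
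\[
R\otimes(S^{\lambda,*}/S^\lambda)\;\cong\;\bigoplus_{\mu\trianglerighteq\lambda}\;\bigoplus_{i\geq1}\,(\Z/p^i\Z)^{\theta_{\mu,i}\dim D^\mu}.
\]
The dimensions are obtained from the hook formula by solving the unitriangular system $\operatorname{rk}S^\kappa=\sum_\mu J_{\kappa\mu}(1)\dim D^\mu$, where $\kappa\trianglerighteq\lambda$.
\end{Corollary}

\begin{proof}
Every $\kappa\trianglerighteq\lambda$ has at most three rows and $\kappa_3<p$. So (\ref{Main}) gives all polynomials involved.
\end{proof}

The elementary divisors of $S^{\lambda'}$ follow by \cite[\S4]{KN}.

\begin{Corollary}\label{CorMany}
For every prime $p$ and every $k$, there is a partition $(\lambda_1,\lambda_2,1)$ whose Specht module has the trivial module as a constituent of at least $k$ different Jantzen subquotients.
\end{Corollary}

\begin{proof}
Choose disjoint $a>b>1$ with $k+2$ changes whose gaps $t_i$ are pairwise distinct. Then $(a|b|1)$ is linked to $(a+b|1|0)$. The exponents $\theta\pm t_i$ in (\ref{Main}\,iii) are pairwise distinct, and $\Gamma'$ removes at most two of them.
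\end{proof}

\begin{Example}
The constituents left open in \cite[\S2.5]{KN} for $(n-4,3,1)$ at $p=2$ and for $(n-4,2^2)$ at $p=3$ are placed as follows.
\[
\begin{array}{|l|c|l|l|l|}\hline
\lambda&p&\mu&n&J_{\lambda\mu}\\\hline
(n-4,2^2)&3&(n)&3\bmod9&2q^{1+v_3(n-3)}\\
(n-4,3,1)&2&(n-2,2)&2\bmod4&q+q^{1+v_2(n-2)}\\
(n-4,3,1)&2&(n)&3,6\bmod8&2q^2\\
(n-4,3,1)&2&(n)&4\bmod8&2q+q^{v_2(n-4)}\\
(n-4,3,1)&2&(n)&5\bmod8&2q+q^{v_2(n-5)}\\\hline
\end{array}
\]
\end{Example}

\begin{Example}
For $\lambda=(8,4,1)=(10|5|1)$ and $p=2$, we obtain
\begin{align*}
[S_{\F_2}^{(8,4,1)}]={}&[D^{(8,4,1)}]_0+[D^{(9,3,1)}]_1+[D^{(9,4)}]_2+[D^{(11,2)}]_4\\
&+2[D^{(13)}]_1+2[D^{(13)}]_3 .
\end{align*}
The five simple modules have dimensions $1572$, $570$, $364$, $64$ and $1$. So the $2$-parts of the elementary divisors are $1,2,4,8,16$, with multiplicities $1572$, $572$, $364$, $2$ and $64$.
\end{Example}

\section{At a large prime}

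\begin{lead}
Translation also gives a short proof of the large prime theorem, under a weaker hypothesis. The bound $n-\lambda_1$ is replaced by the hook length of the node $(2,1)$, which can be as small as $2\sqrt{n-\lambda_1}-1$.
\end{lead}

Let $h_t$ be the hook length of the node $(1,t)$. For $t\leq\lambda_2$, take the last row of $\lambda$ that meets column $t$, and move its nodes in columns $\geq t$ to the first row. The resulting partition is called $\lambda[t]$.

\begin{Proposition}\label{PropLarge}
Let $p>\lambda_2+\lambda_1'-2$. If $p$ divides none of $h_1,\dots,h_{\lambda_2}$, then $[S^\lambda_{\F_p}]=[D^\lambda]_0$. If $p$ divides $h_t$ with $t\leq\lambda_2$, then
\[
[S^\lambda_{\F_p}]=[D^\lambda]_0+[D^{\lambda[t]}]_{v_p(h_t)} .
\]
\end{Proposition}

\begin{proof}
Take $N=\lambda'_1$, which we may assume to be at least $2$. Then $\beta_2<p$. The numbers $h_1,\dots,h_{\lambda_2}$ are the differences $\beta_1-g$, where $0\leq g<\beta_2$ is not a bead.

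Schaper's formula \cite[5.33]{Ma} is a sum over the partitions obtained by replacing two beads $\beta_i>\beta_j$ with $\beta_i+d$ and $\beta_j-d$, where $0<d\leq\beta_j$. The coefficient is $\pm v_p((\beta_i-\beta_j+d)/d)$. Here it vanishes unless $i=1$ and $\beta_1\equiv\beta_j-d$. This proves the first assertion.

In the second case, the residues of the beads are distinct, say $r_1<\dots<r_N$. We have $\beta_1=h_t+r_k$ for some $k<N$. Let $\mu^j$ have the beads $h_t+r_j$ and $r_i$, $i\neq j$. Then $\lambda=\mu^k$ and $\lambda[t]=\mu^{k+1}$. By Schaper's formula and descending induction on $k$, every constituent of $S^\lambda_{\F_p}$ is some $D^{\mu^j}$ with $j\geq k$.

For $j>k$, use (\ref{LemTrans}) to lower the residue $r_j$ to $r_{j-1}$. If $j>k+1$, two beads of $\lambda$ collide, so $J_{\lambda\mu^j}=0$. If $j=k+1$, the two weights become equal, and $J_{\lambda\mu^j}=q^{v_p(h_t)}$.
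\end{proof}

\section{Miscellanea: symmetric partitions}

Let $\lambda=\lambda'\neq(1)$, and let $e_1\mid e_2\mid\dots\mid e_{2k}$ be the elementary divisors of $S:=S^\lambda$ over $\Z$. Put $m:=e_{k+1}/e_k$. Let $H$ be the product of the diagonal hook lengths of $\lambda$.

\begin{Theorem}\label{ThSym}
The number $m$ divides $H$.
\end{Theorem}

\begin{proof}
By \cite[\S4, \S6.1]{KN}, we have $e_ie_{2k+1-i}=e_k^2m$ for all $i$. Moreover, there is an endomorphism $\beta$ of the abelian group $S$ that has the elementary divisors $e_i$, commutes with even permutations, and anticommutes with odd ones. Put $\gamma:=\beta/e_k$. By Schur's lemma and a comparison of determinants, $\gamma^2=\pm m$.

The lattice $X:=S+\gamma S$ is stable under $\Sl_n$ and $\gamma$. Choose a basis $(f_i)$ of $S$ such that $(e_if_i)$ is a basis of $\beta S$. Then
\[
X=\bigoplus_{i\leq k}\frac{e_i}{e_k}\Z f_i\oplus\bigoplus_{i>k}\Z f_i,\qquad
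\gamma X=\gamma S+mS=\bigoplus_{i\leq k}\frac{e_i}{e_k}\Z f_i\oplus\bigoplus_{i>k}m\Z f_i .
\]
So $W:=\gamma X/mX$ is a free direct summand of the $\Z/m\Z$-module $X/mX$.

Let $\sigma$ be a permutation whose cycle lengths are the diagonal hook lengths. The map $\gamma\sigma$ sends $X/mX$ into $W$ and kills $W$. Hence $m$ divides its trace. Over $\mathbb C$, the two eigenspaces of $\gamma$ are the two constituents of the restriction to the alternating group. By Frobenius' formula \cite[2.5.13]{JK}, their characters at $\sigma$ differ by a square root of $\pm H$. Therefore $\operatorname{tr}(\gamma\sigma)^2=\pm mH$, and $m^2$ divides $mH$.
\end{proof}

\end{document}
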